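\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathtt{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\dhat}{\widehat d}
\newcommand{\eps}{\varepsilon}

\title{Continuous Clustering and Facility Location\\ without Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{continuous} clustering problem, centers may be placed anywhere in an arbitrary, possibly infinite, metric space. Chakrabarty, Negahbani, and Sarkar (ESA 2022) gave a $2.32$-approximation for continuous facility location with uniform opening costs, and an $(8,8)$-approximation in (cost, radius) for continuous individually fair $k$-median. Their proofs run the ellipsoid method on relaxations with exponentially many constraints.

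We give elementary, self-contained proofs of both theorems, with the slightly better factors $2.28$ and $(8,7)$. The first algorithm is a greedy rule that maintains a single invariant. The second is a local search on a capped objective. Neither proof uses a linear program, a rounding step, a guess of the optimum, or a discretization of the distances.
\end{abstract}

\section{Introduction}

Most approximation algorithms for clustering expect a list of candidate centers. If a set $C$ of clients lies in a metric space $(X,d)$ and every point of $X$ is a candidate, there may be no such list. One can use $C$ as the list, but for sum-of-distances objectives this doubles the approximation factor. Chakrabarty, Negahbani, and Sarkar~\cite{CNS} showed that one can do better than doubling. They write a relaxation with variables for balls around clients and a constraint for every family of disjoint balls, and they handle it by the round-or-cut method. This paper answers the following question in the affirmative.
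\begin{quote}
\emph{Do the same guarantees follow from comparing an elementary algorithm directly with the continuous optimum?}
\end{quote}

\subsection{Our Results}

The body of~\cite{CNS} has two main algorithmic theorems, and we reprove both at full strength.
\begin{itemize}
\item For facility location with uniform opening cost $\lambda$, they obtain the factor $\frac{2}{1-e^{-2}}+\eps$, where $\frac{2}{1-e^{-2}}\approx 2.313$. We obtain $2.28$ (Theorem~\ref{thm:ufl}).
\item For fair $k$-median, they obtain cost $8\opt+\eps$ while serving each client $v$ within $8r(v)+\eps$, where $r(v)$ is the radius that $v$ asks for. We obtain $8\opt$ and $7r(v)$ (Theorem~\ref{thm:fair}).
\end{itemize}
A few more lines recover their $32$-approximation for continuous $k$-means (Theorem~\ref{thm:means}). We do not revisit their other results, such as the hardness theorem and the algorithm for $k$-center with outliers.

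\subsection{Our Technical Insight}

An optimal center plays two roles in the analysis of a combinatorial algorithm: it is a center that the algorithm could have opened, and it is an intermediate point in triangle inequalities. Only in the first role must it be replaced by a client. The black-box reduction replaces it in both.

For facility location, this observation is all we need. We run the greedy algorithm of Jain, Mahdian, and Saberi~\cite{JMS} on the clients, with cost scaling and greedy augmentation~\cite{GK,CG} arranged as by Mahdian, Ye, and Zhang~\cite{MYZ}. Its invariant is that no client is strictly worth opening. We average this inequality over the clients of an optimal cluster, once for each of two phases. This takes the place of the relaxation, the separation oracle, the search for $\opt$, and the random filtering threshold and its derandomization in~\cite{CNS}.

For fair $k$-median, we use local search among the solutions that keep a center near each of a few \emph{anchor} clients. The usual analysis ties each optimal center to one current center, namely the nearest. Fairness seems to require a second tie, to the center that serves the nearby anchor, and two ties break the counting of swaps. Our remedy is to cap the distances in the objective. Whenever the nearest center is too far away to serve the anchor, it also lies beyond the cap, so the first tie can be dropped. The standard swaps then apply unchanged. This takes the place of the relaxation, the ellipsoid method, the second linear program, the consolidation step, and the two rounding stages in~\cite{CNS}.

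\subsection{Other Related Works and Discussion}

The algorithm in Section~\ref{sec:ufl} is that of~\cite{MYZ}, and our two estimates adapt those of~\cite{JMS,MYZ}. What we add is the comparison with centers that the algorithm cannot see. Hsu and Telgarsky~\cite{HT} showed earlier that greedily adding input points, with more than $k$ centers allowed, approaches twice the continuous $k$-median optimum. Our Lemma~\ref{lem:two} is an estimate of the same kind.

The swaps in Section~\ref{sec:fair} come from Gupta and Tangwongsan's analysis~\cite{GT} of the local search of Arya et al.~\cite{Arya}; see also Kanungo et al.~\cite{Kanungo}. The choice of anchors goes back to Plesn\'ik~\cite{Plesnik}. Anchored local search is due to Mahabadi and Vakilian~\cite{MV}, who obtain $(84,7)$ for the discrete problem. Bateni, Cohen-Addad, Epasto, and Lattanzi~\cite{BCEL} tie an anchor's optimal center to a current center near the anchor, as we do. They pay for the resulting detour in the reassignment cost, whereas we pay once, through the cap. Capped distances are familiar from local search with penalties~\cite{HKK}. What we add is a cap chosen to make the fairness constraints compatible with the standard swaps. For the discrete problem with equal radii, a $(3+\eps,7)$ local search by Chi, Guo, and Jia is reported in~\cite{DKM}; we have not compared its proof with ours.

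We know of no discrete result that gives either main theorem by doubling. Discrete facility location now has the optimal factor $1.463\ldots$ (see~\cite{HMM}), and even with uniform costs and $X=C$ it is hard to approximate within $1.278$~\cite{GK}. For discrete fair $k$-median in general metrics, the best cost factor we know is that of the $(7.081+\eps,3)$-approximation in~\cite{VY}. For $k$-means, by contrast, recent and more involved discrete algorithms such as~\cite{Byrka} yield a continuous factor below $32$, so Theorem~\ref{thm:means} is included only for its short proof.

\paragraph*{Organization of this Paper}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:ufl} and~\ref{sec:fair} are independent of each other, and neither relies on any cited result. Appendix~\ref{sec:means} treats $k$-means.

\section{Preliminaries}\label{sec:prelim}

Let $(X,d)$ be a metric space and $C\subseteq X$ a set of $n$ clients. Write $d(x,S)=\min_{s\in S}d(x,s)$, with $d(x,\emptyset)=\infty$, and $z^+=\max\{z,0\}$. Let $\delta$ and $\Delta$ be the smallest and largest distances between distinct clients.

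\begin{definition}[Continuous $\lambda$-UFL]
Given $\lambda\ge0$, find a finite $S\subseteq X$ minimizing $\lambda|S|+\sum_{v\in C}d(v,S)$.
\end{definition}

\begin{definition}[Continuous fair $k$-median]
Given $k\ge 1$ and $r:C\to[0,\infty)$, find a set $S\subseteq X$ of $k$ centers that minimizes $\sum_{v\in C}d(v,S)$ subject to $d(v,S)\le r(v)$ for all $v\in C$. The instance is assumed feasible.
\end{definition}

Our algorithms are deterministic, open only clients, and read only distances between clients. All input numbers are rationals written in binary. In each analysis, $O\subseteq X$ is an optimal solution and $\opt$ is its cost. Only the feasibility of $O$ is used, so the bounds also hold if the optimum is an infimum that is not attained.

\section{Continuous \texorpdfstring{$\lambda$}{lambda}-UFL}\label{sec:ufl}

\begin{theorem}\label{thm:ufl}
A solution to continuous $\lambda$-UFL of cost at most $2.28\cdot\opt$ can be found in polynomial time.
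\end{theorem}

If $\lambda=0$ we open every client, so let $\lambda>0$. The algorithm maintains a set $S\subseteq C$, a threshold $t$, and a weight $w$. Define
\[
\Phi=\lambda|S|+w\sum_{u\in C}\min\{t,d(u,S)\},
\qquad
\gain(v)=w\sum_{u\in C}\bigl(\min\{t,d(u,S)\}-d(u,v)\bigr)^+ .
\]
Opening a client $v\notin S$ changes $\Phi$ by $\lambda-\gain(v)$. We open a client as soon as doing so is free.

\begin{algorithm}[H]\caption{Greedy for continuous $\lambda$-UFL}
\begin{algorithmic}[1]
\State Start with $S=\emptyset$, $t=0$, and $w=w_0:=0.28$.
\State Throughout both phases, whenever some client $v$ has $\gain(v)=\lambda$, add one such $v$ to $S$ and recompute the gains.
\State \textbf{Phase 1.} Raise $t$ continuously until $d(u,S)\le t$ for all $u\in C$.
\State \textbf{Phase 2.} Raise $w$ continuously to $1$, and output $S$.
\end{algorithmic}
\end{algorithm}

While $S=\emptyset$ we have $\gain(v)\ge w_0t$, so Phase~1 ends by $t=\max\{\lambda/w_0,\Delta\}$. An open client has gain $0$, so there are at most $n$ openings. For fixed $S$, each gain is linear in $w$ and piecewise linear in $t$, with breakpoints among the input distances. The next opening is thus found by solving one-variable linear equations, and the algorithm runs in polynomial time.

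Partition $C$ into clusters by assigning each client to a nearest center of $O$. Fix a nonempty cluster $K$ with center $o$, and let $D_K=\sum_{v\in K}d(v,o)$. Summing $d(u,v)\le d(u,o)+d(v,o)$ over unordered pairs gives
\begin{equation}\label{eq:pairs}
\sum_{\{u,v\}\subseteq K}d(u,v)\le |K|\,D_K .
\end{equation}
Gains start at $0$, vary continuously between openings, and do not increase at an opening. Hence they never exceed $\lambda$, and at all times
\begin{equation}\label{eq:inv}
\sum_{u\in K}\min\{t,d(u,S)\}\le\frac{\lambda}{w}+\sum_{u\in K}d(u,v)\qquad\text{for every }v\in K.
\end{equation}
Let $\alpha_v>0$ be the first value of $t$ at which $d(v,S)\le t$.

\begin{lemma}\label{lem:one}
$\sum_{v\in K}\alpha_v\le\lambda/w_0+3D_K$.
\end{lemma}
\begin{proof}
Fix $v\in K$, and consider the moment when $t$ reaches $\alpha_v$, before any opening at that value of $t$. Every $u$ with $\alpha_u\ge\alpha_v$, including $v$, has $d(u,S)\ge\alpha_v$. Every other $u$ has $d(u,S)\ge d(v,S)-d(u,v)\ge\alpha_v-d(u,v)$. So \eqref{eq:inv} gives
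\[
|K|\,\alpha_v\le\frac{\lambda}{w_0}+\sum_{u\in K}d(u,v)+\sum_{u\in K:\ \alpha_u<\alpha_v}d(u,v).
\]
Sum over $v\in K$. Each unordered pair appears twice in the first sum and at most once in the second. Apply \eqref{eq:pairs} and divide by $|K|$.
\end{proof}

\begin{lemma}\label{lem:two}
Throughout Phase~2, $\sum_{u\in K}d(u,S)\le\lambda/w+2D_K$.
\end{lemma}
\begin{proof}
In this phase $\min\{t,d(u,S)\}=d(u,S)$. Average \eqref{eq:inv} over $v\in K$ and apply \eqref{eq:pairs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ufl}]
The potential $\Phi$ starts at $0$, is unchanged by openings, and ends at the cost of the output. In Phase~1, client $v$ makes it grow at rate $w_0$ while $t<\alpha_v$, and at rate $0$ afterwards. In Phase~2, it grows at rate $\sum_{u\in C}d(u,S)$. Let $D=\sum_{v\in C}d(v,O)$. Summing the two lemmas over the clusters, the output costs at most
\[
\bigl(\lambda|O|+3w_0D\bigr)+\int_{w_0}^1\Bigl(\frac{\lambda|O|}{w}+2D\Bigr)\,\mathrm{d}w
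=\Bigl(1+\ln\frac1{w_0}\Bigr)\lambda|O|+(2+w_0)D .
\]
Since $w_0=0.28$ and $\ln(1/0.28)<1.28$, this is at most $2.28\,(\lambda|O|+D)=2.28\cdot\opt$.
\end{proof}

\section{Continuous Fair \texorpdfstring{$k$}{k}-Median}\label{sec:fair}

\begin{theorem}\label{thm:fair}
For continuous fair $k$-median, one can find in polynomial time a set $S$ of at most $k$ centers with $\sum_{v\in C}d(v,S)\le8\opt$ and $d(v,S)\le7r(v)$ for all $v\in C$.
\end{theorem}

If $n\le k$ we open every client, so let $n>k$. Then two clients share a nearest center in $O$, and hence $\opt\ge\delta$.

Scan the clients in nondecreasing order of $r$, and make $v$ an \emph{anchor} unless an earlier anchor lies within $2r(v)$ of it. Let $A$ be the set of anchors. For the analysis, fix for each $j\in A$ a center $o_j\in O$ with $d(j,o_j)\le r(j)$. Distinct anchors $i,j$ satisfy $d(i,j)>r(i)+r(j)$, so the centers $o_j$ are distinct and $|A|\le k$.

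Call $S\subseteq C$ \emph{admissible} if $|S|=k$ and $d(j,S)\le5r(j)$ for all $j\in A$. For $x\in X$, define the cap, the capped distance, and the capped cost by
\[
g(x)=\min_{j\in A}\bigl(\max\{d(x,j),r(j)\}+3r(j)\bigr),\qquad
\dhat(x,S)=\min\{d(x,S),g(x)\},\qquad
\Psi(S)=\sum_{v\in C}\dhat(v,S).
\]
The function $\dhat(\cdot,S)$ is $1$-Lipschitz, being a minimum of $1$-Lipschitz functions. A \emph{neighbor} of $S$ is an admissible set $S'$ with $|S\setminus S'|\le2$. In particular, an admissible set is its own neighbor.

\begin{algorithm}[H]\caption{Local search for continuous fair $k$-median}
\begin{algorithmic}[1]
\State Start with any set $S$ of $k$ clients that contains $A$.
\State Repeat $\lceil k\ln(3n\Delta/\delta)\rceil$ times: replace $S$ by a neighbor that minimizes $\Psi$.
\State Output $S$.
\end{algorithmic}
\end{algorithm}

This takes polynomial time, and $S$ is always admissible.

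\begin{lemma}\label{lem:cap}
If $S$ is admissible, then $d(v,S)\le7r(v)$ and $d(v,S)\le\frac32\dhat(v,S)$ for all $v\in C$.
\end{lemma}
\begin{proof}
For every anchor $j$,
\[
d(v,S)\le d(v,j)+5r(j)\le\tfrac32\bigl(\max\{d(v,j),r(j)\}+3r(j)\bigr).
\]
Some anchor $j$ has $r(j)\le r(v)$ and $d(v,j)\le2r(v)$, so the first inequality gives the first claim. Minimizing the right side over $j$ gives $d(v,S)\le\frac32g(v)$, and hence the second.
\end{proof}

The next lemma is the standard family of test swaps~\cite{Arya,GT}. We include its proof.

\begin{lemma}\label{lem:swaps}
Let $|S|=|O|=k$, let $\pi:O\to S$ be any map, and let $p\ge1$ be an integer. There is a family of positively weighted pairs $(P,Q)$, with $P\subseteq S$, $Q\subseteq O$, and $1\le|P|=|Q|\le p$, such that:
\begin{enumerate}
\item[(a)] in each pair, $o\notin Q$ implies $\pi(o)\notin P$;
\item[(b)] for each $o\in O$, the pairs with $o\in Q$ have total weight $1$, so the whole family has weight at most $k$;
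\item[(c)] for each $s\in S$, the pairs with $s\in P$ have total weight at most $1+1/p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ell_s=|\pi^{-1}(s)|$, and call $s$ \emph{spare} if $\ell_s=0$. Since $\sum_{s\in S}(\ell_s-1)=0$, we can give each non-spare $s$ its own $\ell_s-1$ spares. If $\ell_s\le p$, take one pair of weight $1$, in which $P$ consists of $s$ and its spares, and $Q=\pi^{-1}(s)$. Otherwise take the pair $(\{s'\},\{o\})$ with weight $1/(\ell_s-1)$, for each spare $s'$ of $s$ and each $o\in\pi^{-1}(s)$. Properties (a) and (b) are immediate, and (c) holds because $\ell_s/(\ell_s-1)\le1+1/p$ when $\ell_s>p$.
\end{proof}

\begin{lemma}\label{lem:step}
If $S$ is admissible and $S^*$ is a neighbor minimizing $\Psi$, then $k\bigl(\Psi(S^*)-\Psi(S)\bigr)\le5\opt-\Psi(S)$.
\end{lemma}
\begin{proof}
For $o\in O$, let $\pi(o)$ be a center of $S$ nearest to $o$, with one exception: if $o=o_j$ and $d(o_j,S)>4r(j)$, let $\pi(o)$ be a center of $S$ within $5r(j)$ of $j$. This is well defined because the $o_j$ are distinct. We have
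\begin{align}
d(j,\pi(o_j))&\le5r(j)&&\text{for every }j\in A,\label{eq:guard}\\
\dhat(o,S')&\le\dhat(o,S)&&\text{for every $o\in O$ and every }S'\ni\pi(o).\label{eq:keep}
\end{align}
Indeed, in the ordinary case \eqref{eq:guard} follows from $d(j,o_j)\le r(j)$ and $d(o_j,S)\le4r(j)$, and \eqref{eq:keep} is clear. In the exceptional case \eqref{eq:guard} holds by choice. Moreover $g(o_j)\le4r(j)<d(o_j,S)$, so $\dhat(o_j,S)=g(o_j)\ge\dhat(o_j,S')$.

Let $c(o)$ be a client nearest to $o$. For every client $v$,
\begin{equation}\label{eq:proxy}
d(v,c(o))\le d(v,o)+d(o,c(o))\le2d(v,o).
\end{equation}
Apply Lemma~\ref{lem:swaps} with $p=2$. For each pair $(P,Q)$, let $S'$ be $(S\setminus P)\cup c(Q)$, padded to size $k$ with arbitrary clients. This set is a neighbor of $S$. To see this, take an anchor $j$. If $o_j\in Q$, then $d(j,S')\le2r(j)$ by \eqref{eq:proxy}. Otherwise $\pi(o_j)\in S'$ by (a), and \eqref{eq:guard} applies.

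Now fix a client $v$ with nearest centers $s\in S$ and $o\in O$, and put $a=\dhat(v,S)$ and $b=d(v,o)$. Then
\begin{equation}\label{eq:cases}
\dhat(v,S')\le
\begin{cases}
2b&\text{if }o\in Q,\\
a&\text{if }o\notin Q\text{ and }s\notin P,\\
a+2b&\text{if }o\notin Q\text{ and }s\in P.
\end{cases}
\end{equation}
The first case is \eqref{eq:proxy}, and in the second $s\in S'$. In the third $\pi(o)\in S'$, so \eqref{eq:keep} and the Lipschitz property give $\dhat(v,S')\le b+\dhat(o,S')\le b+\dhat(o,S)\le2b+a$.

By (b) and (c), the weighted sum of $\dhat(v,S')-a$ over all pairs is at most $(2b-a)+\frac32\cdot2b=5b-a$. Adding over $v$, the weighted sum of $\Psi(S')-\Psi(S)$ is at most $5\opt-\Psi(S)$. Each of these differences is at least $\Psi(S^*)-\Psi(S)$, which is nonpositive, and the total weight is at most $k$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
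Lemma~\ref{lem:step} says that $\Psi(S^*)-5\opt\le(1-1/k)(\Psi(S)-5\opt)$. Initially $\Psi(S)\le n\Delta$, so the output satisfies $\Psi(S)-5\opt\le\delta/3\le\opt/3$. By Lemma~\ref{lem:cap}, it serves each $v$ within $7r(v)$ and costs at most $\frac32\cdot\frac{16}{3}\opt=8\opt$.
\end{proof}

\appendix
\section{\texorpdfstring{$32$}{32}-approximation for Continuous \texorpdfstring{$k$}{k}-Means}\label{sec:means}

\begin{definition}[Continuous $k$-means]
Given $k\ge1$, find a set $S\subseteq X$ of $k$ centers minimizing $\cost(S)=\sum_{v\in C}d(v,S)^2$.
\end{definition}

\begin{theorem}\label{thm:means}
A solution to continuous $k$-means of cost at most $32\opt$ can be found in polynomial time.
\end{theorem}
\begin{proof}
As before, let $n>k$. Two clients share a nearest center in $O$, so $\opt\ge\delta^2/2$. Start with any $k$ clients. In each round, move from $S$ to a cheapest $k$-set $S^*\subseteq C$ with $|S\setminus S^*|\le40$. A round takes polynomial time, though with a large exponent.

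Let $\pi(o)$ be a center of $S$ nearest to $o$, apply Lemma~\ref{lem:swaps} with $p=40$, and form the sets $S'$ as in Lemma~\ref{lem:step}. With no anchors and no cap, \eqref{eq:cases} holds for $\dhat=d$ by the same argument. Since $4ab\le a^2/3+12b^2$, the weighted sum of the changes in $d(v,\cdot)^2$ is at most
\[
(4b^2-a^2)+\tfrac{41}{40}(4ab+4b^2)\le\tfrac{102}{5}b^2-\tfrac{79}{120}a^2\le\tfrac{79}{120}(31b^2-a^2).
\]
Summing over $v$ as in Lemma~\ref{lem:step} gives $\cost(S^*)-31\opt\le\bigl(1-\frac{79}{120k}\bigr)(\cost(S)-31\opt)$. The initial cost is at most $n\Delta^2$. After $\lceil2k\ln(2n\Delta^2/\delta^2)\rceil$ rounds, the cost is therefore at most $31\opt+\delta^2/2\le32\opt$.
\end{proof}

\end{document}
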